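\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\vv}{\mathbf v}
\newcommand{\n}{\mathbf n}
\newcommand{\w}{\mathbf w}
\newcommand{\db}{\mathbf d}
\newcommand{\sv}{\mathbf s}
\newcommand{\ev}{\mathbf e}
\newcommand{\zero}{\mathbf 0}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\hF}{\widehat{\F}}
\newcommand{\bU}{\overline{\U}}
\newcommand{\tU}{\widetilde{\U}}
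\newcommand{\tV}{\widetilde{\V}}
\newcommand{\tW}{\widetilde{\W}}
\newcommand{\tB}{\widetilde{\B}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\dy}{\Delta y}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A positivity-preserving high-order finite volume method\\
for ideal MHD equations with an arbitrary Riemann solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Wu proved that their high-order finite volume method for ideal magnetohydrodynamics (MHD) is positivity-preserving (PP). Their theorem requires the Lax--Friedrichs flux, a global viscosity enlarged to absorb the Godunov--Powell source, and a CFL number that decreases with the order. We prove a PP theorem for every one-dimensional Riemann solver, on polytopal meshes and at any order. The solver is called only with a continuous normal magnetic field, and the jump of that field is carried by a separate wave that cannot lower the internal energy. The source then needs no additional viscosity. The CFL condition involves only the fluid velocity and the one-dimensional positivity speed of the solver, provided that one auxiliary state per cell is admissible, which a scaling limiter can always arrange. Its constant is sharp for every solver. On rectangles it gives the CFL number $1/2$ at all orders, compared with $1/12$ for the earlier fifth-order scheme. We give explicit wave speeds for which the HLLD solver is covered. Finally, we show that a local variant conserves mass, momentum and energy, that no local scheme can be both PP and fully conservative on all admissible data, and that one global projection restores full conservation for every solver.
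\end{abstract}

\section{Introduction}

This paper concerns the equations of ideal compressible MHD in up to three space dimensions,
\begin{equation}\label{eq:mhd}
\U_t+\nabla\cdot\F(\U)=\zero,\qquad \U=(\rho,\mathbf m,\B,E)^\top .
\end{equation}
The unknowns are the density, the momentum $\mathbf m=\rho\vv$, the magnetic field, and the total energy $E=\rho e+\frac12\rho|\vv|^2+\frac12|\B|^2$. The flux in the direction of a unit vector $\n\in\mathbb R^3$ is
\begin{equation}\label{eq:flux}
\F_\n(\U)=\big(\rho v_n,\ v_n\mathbf m-B_n\B+P\n,\ v_n\B-B_n\vv,\ v_n(E+P)-B_n\,\vv\cdot\B\big)^\top,
\end{equation}
where $P=p+\frac12|\B|^2$. The subscripts $n$ and $\perp$ denote the normal component and the tangential part of a vector. We assume that the thermal pressure $p(\rho,e)$ is continuous and positive for $\rho,e>0$. The main example is the ideal gas $p=(\gamma-1)\rho e$ with $\gamma>1$.

A scheme for \eqref{eq:mhd} has to deal with two constraints. The first is $\nabla\cdot\B=0$. It is commonly treated by projection \cite{BB}, constrained transport \cite{EH}, hyperbolic cleaning \cite{Ded}, or Powell's eight-wave method \cite{Pow}. The last of these adds to \eqref{eq:mhd} the Godunov--Powell source
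\[
-(\nabla\cdot\B)\,\mathbf S(\U),\qquad \mathbf S(\U)=(0,\B,\vv,\vv\cdot\B)^\top .
\]
The second constraint is that the solution must stay in the open convex set
\[
G=\Big\{\U:\ \rho>0,\quad \E(\U):=E-\frac{|\mathbf m|^2}{2\rho}-\frac{|\B|^2}{2}>0\Big\}.
\]
A scheme that keeps its cell averages in $G$ is called positivity-preserving (PP).

Wu \cite{Wu} discovered that the two constraints are linked at the discrete level. Wu and Shu then extended the framework of Zhang and Shu \cite{ZS} to high-order MHD schemes, first with the Lax--Friedrichs (LF) flux \cite{WS18} and then with the HLL flux on general meshes \cite{WS19}. Our starting point is the theorem of Ding and Wu \cite[Theorem 2.1]{DW} for finite volume schemes on rectangles. Suppose that the reconstructed point values are discretely divergence-free (DDF) and have been suitably limited. Then their LF scheme of order $k$ is PP if
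\begin{equation}\label{eq:DW}
\dt\Big(\frac{\alpha_1^{\rm LF}}{\dx}+\frac{\alpha_2^{\rm LF}}{\dy}\Big)<\widehat\omega_1=\frac1{L(L-1)},\qquad
L=\Big\lceil\frac{k+2}2\Big\rceil,\qquad \alpha_i^{\rm LF}\ge\hat\alpha_i^{\rm LF}+\beta_i .
\end{equation}
Here $\hat\alpha_i^{\rm LF}$ is the maximum of a wave speed bound over the mesh. The term $\beta_i$, which pays for the source, is the maximum of the jump of $B_i$ divided by twice the square root of the mean density. Later work has brought optimal cell average decompositions \cite{CDW,LW}, active flux schemes \cite{LPAW}, globally divergence-free central schemes \cite{YCW}, and entropy stability \cite{CWY,YWS}.

The proofs just cited rely on the algebraic form of an LF, HLL or central discretization. They do not cover solvers that resolve contact and Alfv\'en waves, such as the widely used HLLD solver of Miyoshi and Kusano \cite{MK}. The difficulty is that a one-dimensional solver is defined for a continuous $B_n$, whereas $B_n$ jumps across the faces of a multidimensional mesh. Particular multiwave solvers that accept such a jump were built in \cite{BKW,FMMRW}. Waagan \cite{Waa} showed how to obtain a positive second-order scheme once a positive solver of this kind is available. Flux limiters \cite{CLTX} are another option, but they obtain positivity by blending with the LF flux.

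Our aim is to remove the restriction on the solver. The results are as follows.
\begin{itemize}
\item Every one-dimensional solver yields a PP scheme of any order on any polytopal mesh (Theorem~\ref{thm:main}). Nothing is assumed about its internal structure, and no term like $\beta_i$ appears. Separating the jump of $B_n$ from the other seven waves is an old idea \cite{Pow,Ded}. The new point is that this can be done for an arbitrary nonlinear solver with an exact gain of internal energy (Lemma~\ref{lem:lift}).
\item The CFL condition is local and independent of the order, and its constant is sharp for every solver. With the limiter of Section~\ref{sec:limiter}, the time step can be chosen from the cell averages alone. A second CFL condition applies if the limiter of \cite{DW} is kept.
\item Explicit wave speeds bring the HLLD solver within the theorem (Theorem~\ref{thm:hlld}). As far as we know, this is the first PP proof for multidimensional HLLD schemes of arbitrary order. For an ideal gas we also obtain the minimum entropy principle.
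\item For every solver, the source can be confined to the induction equation by a local correction, or removed by one global projection (Theorem~\ref{thm:cons}). It cannot be removed locally (Example~\ref{ex:nogo}).
\end{itemize}

\section{The finite volume method}

This section describes the method and states the results. The proofs of the PP property are given in Section~\ref{sec:analysis}.

Let $K$ be a cell of a polytopal mesh, with cell average $\bU$. The quadrature nodes on $\partial K$ are indexed by $q$. They have outward unit normals $\n_q$ and weights $\ell_q>0$, which include the face measure, so that $\sum_q\ell_q\n_q=\zero$. We write
\[
\lambda_q=\frac{\dt\,\ell_q}{|K|},\qquad \mean f=\frac{\sum_q\ell_qf_q}{\sum_q\ell_q},\qquad x_+=\max\{x,0\}.
\]
A reconstruction of any order supplies an inner trace $\U_q$ and an outer trace $\V_q$ at each node. The jump (outer minus inner) and the arithmetic mean of a quantity $f$ are denoted by $[f]$ and $\{f\}$. For simplicity the boundary conditions are periodic. A forward Euler step has the form
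\begin{equation}\label{eq:scheme}
\bU^{\dt}=\bU-\sum_q\lambda_q\,\cF(\U_q,\V_q;\n_q).
\end{equation}

\subsection{Outline and main theorem}

By a \emph{one-dimensional flux} we mean a function $\hF(\U,\V;\n)$, defined for $\U,\V\in G$ with equal normal fields, such that
\[
\hF(\U,\U;\n)=\F_\n(\U),\qquad \hF(\U,\V;\n)=-\hF(\V,\U;-\n),
\]
and such that its component for $B_n$ is zero. Its \emph{positivity speed} is
\begin{equation}\label{eq:a}
a(\U,\V;\n)=\inf\Big\{A>0:\ \U-\frac{\hF(\U,\V;\n)-\F_\n(\U)}{A}\in G\Big\}.
\end{equation}
Since $G$ is open and convex, $a$ is finite and the state in \eqref{eq:a} lies in $G$ for every $A>a$. Thus $1/a$ is the exact threshold for $\dt/\dx$ below which the one-dimensional first-order scheme, applied to the Riemann data $(\U,\V)$, keeps the cell to the left of the jump in $G$. This is Bouchut's notion of invariance by interface \cite{Bou}. If $\hF$ comes from an approximate Riemann solver with states in $G$ and leftmost speed $S_L$, then $a\le(-S_L)_+$.

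Now let $\U,\V\in G$ be arbitrary, and put
\[
b=\{B_n\},\qquad \delta=[B_n],\qquad \bar u=\{v_n\},\qquad \N=(0,\zero,\n,b)^\top .
\]
Let $\tU$ and $\tV$ be obtained from $\U$ and $\V$ by replacing $B_n$ with $b$, while keeping $\rho$, $\vv$, $\B_\perp$ and $e$. Choose a number $\nu\ge|\bar u|$, the same for both cells sharing the node. The default is $\nu=|\bar u|$. We define
\begin{equation}\label{eq:lift}
\cF(\U,\V;\n)=\hF(\tU,\tV;\n)+\F_\n(\U)-\F_\n(\tU)-\chi\,\delta\,\N,\qquad \chi=\frac{\nu-\bar u}2\ge0 .
\end{equation}
If $\delta=0$, then $\cF=\hF$. In general, the terms added to $\hF$ and the changes made to its arguments are $O(|\delta|)$, which is the order of the reconstruction error.

The flux \eqref{eq:lift} contains the Godunov--Powell source. Indeed, \eqref{eq:flux} can be written as
\begin{equation}\label{eq:Bn}
\F_\n(\U)=\F^0-B_n(0,\B_\perp,\vv_\perp,\vv_\perp\cdot\B_\perp)^\top-\tfrac12B_n^2(0,\n,\zero,0)^\top,
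\end{equation}
where $\F^0$ depends only on $\rho$, $\vv$, $\B_\perp$ and $e$. Seen from the neighboring cell, $b$, $\bar u$ and $\N$ change sign and $\delta$ does not. Hence
\begin{equation}\label{eq:source}
\begin{aligned}
\cF(\U,\V;\n)+\cF(\V,\U;-\n)&=\F_\n(\U)-\F_\n(\tU)+\F_\n(\tV)-\F_\n(\V)+\bar u\,\delta\,\N\\
&=\delta\,\sv,\qquad \sv:=\tfrac12\big(\mathbf S(\tU)+\mathbf S(\tV)\big).
\end{aligned}
\end{equation}
So $\cF-\frac12\delta\sv$ is a conservative flux, and each of the two cells receives the source $-\frac12\delta\sv$.

At each node we choose a speed $A_q$ such that
\begin{equation}\label{eq:A}
A_q>a(\tU_q,\tV_q;\n_q),\qquad\text{and}\qquad A_q\ge\chi_q\ \text{ if }\ \delta_q\ne0 .
\end{equation}
With the default $\nu$, the number $\chi=(-\bar u)_+$ is just the inflow velocity.

The second part of the theorem uses the hypotheses of \cite{DW}, written for a general cell. They are the DDF condition
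\begin{equation}\label{eq:DDF}
\sum_q\ell_q\,\B_q\cdot\n_q=0
\end{equation}
and a convex decomposition
\begin{equation}\label{eq:CAD}
\bU=\varpi_0\boldsymbol\Pi+\sum_q\varpi_q\U_q,\qquad \boldsymbol\Pi\in G,\quad \varpi_q>0,\quad \varpi_0=1-\sum_q\varpi_q\ge0 .
\end{equation}
Given a state, a normal and a sound speed $c_0>0$, the associated \emph{fast speed} is the largest root $c$ of
\begin{equation}\label{eq:fast}
(c^2-c_0^2)(\rho c^2-B_n^2)=c^2|\B_\perp|^2 .
\end{equation}
It satisfies $c\ge c_0$ and $\rho c^2\ge B_n^2$, and the latter inequality is strict if $\B_\perp\ne\zero$. Let $\C$ be the fast speed associated with $\C_s=p/(\rho\sqrt{2e})$. From the inner traces of $K$ we form
\begin{equation}\label{eq:alpha}
g_q=\frac{|\B_q-\mean\B|}{\sqrt{\rho_q}},\qquad
\alpha_q=\vv_q\cdot\n_q+\C_q+g_q+\Big(\tfrac12\mean g-\mean{\vv\cdot\n}\Big)_+ .
\end{equation}

\begin{theorem}\label{thm:main}
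Let $\hF$ be any one-dimensional flux, and consider the scheme \eqref{eq:scheme} with \eqref{eq:lift}. Assume that $\U_q,\V_q\in G$ and that \eqref{eq:A} holds at every node of $K$.
\begin{enumerate}
\item[\rm(i)] We have $\bU^{\dt}\in G$ if
\begin{equation}\label{eq:CFL}
\Sigma:=\sum_q\lambda_qA_q<1
\end{equation}
and
\begin{equation}\label{eq:R}
\R:=\frac1{1-\Sigma}\Big(\bU-\sum_q\lambda_q\big(A_q\U_q+\F_{\n_q}(\U_q)\big)\Big)\in G .
\end{equation}
\item[\rm(ii)] If \eqref{eq:DDF} and \eqref{eq:CAD} hold, then \eqref{eq:CFL} and \eqref{eq:R}, and hence $\bU^{\dt}\in G$, follow from
\begin{equation}\label{eq:CFL2}
\lambda_q(A_q+\alpha_q)<\varpi_q\qquad\text{for all }q .
\end{equation}
\end{enumerate}
\end{theorem}

For piecewise constant data, $\R=\bU$, so \eqref{eq:R} holds automatically. At higher order it can always be enforced by scaling the traces of $K$; see Section~\ref{sec:limiter}. Neither \eqref{eq:CFL} nor \eqref{eq:CFL2} can be relaxed by a constant factor; see Examples~\ref{ex:cfl1} and~\ref{ex:cfl2}. As usual, the result extends by convexity to strong-stability-preserving time discretizations, provided that each stage satisfies the hypotheses.

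\begin{remark}\label{rem:compare}
On a rectangle, let $A_q\le A_x$ on the vertical edges and $A_q\le A_y$ on the horizontal ones. Then \eqref{eq:CFL} holds if
\[
\dt\Big(\frac{A_x}{\dx}+\frac{A_y}{\dy}\Big)<\frac12 .
\]
Take for $\hF$ the LF flux with viscosity $\alpha\ge|\bar u|$, and let $\nu=\alpha$. Since $\tV-\tU+\delta\N=\V-\U$, the flux $\cF-\frac12\delta\sv$ is the LF flux of $\U$ and $\V$. We thus recover the scheme of \cite{DW}, except that $\sv$ replaces $\mathbf S(\{\U\})$. Any $A_q>\alpha$ is allowed once $a\le\alpha$, for instance when $\alpha$ exceeds Wu's two-state bound \cite[Lemma 3.2]{DW} for the single pair $\tU,\tV$. Compared with \eqref{eq:DW}, the viscosity is local, $\beta_i$ is absent, and $\widehat\omega_1$ is replaced by $1/2$. At fifth order $\widehat\omega_1=1/12$.

This gain uses the limiter of Section~\ref{sec:limiter}. Part (ii) allows one to keep the limiter of \cite{DW}, or to use the decompositions of \cite{CDW}. Condition \eqref{eq:CFL2} has the form known for the HLL flux \cite{WS19}, without a contribution from the source. For the LF flux itself, on nearly constant data, it can be about twice as restrictive as \eqref{eq:DW}.
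\end{remark}

\subsection{The HLLD solver}\label{sec:hlld}

Let $\U_L,\U_R\in G$ have the same normal field $b$, and write $u=v_n$. Given outer speeds $S_L=u_L-\xi_L$ and $S_R=u_R+\xi_R$ with $\xi_L,\xi_R>0$, set
\begin{equation}\label{eq:SM}
S_M=\frac{\rho_L\xi_Lu_L+\rho_R\xi_Ru_R+P_L-P_R}{\rho_L\xi_L+\rho_R\xi_R}.
\end{equation}
The HLLD solver \cite{MK} is a piecewise constant function $\mathcal U(\zeta)$ of $\zeta=x/t$, with jumps at
\[
S_L,\qquad S_M-|b|/\sqrt{\rho_L^\star},\qquad S_M,\qquad S_M+|b|/\sqrt{\rho_R^\star},\qquad S_R .
\]
The inner states have normal velocity $S_M$ and normal field $b$. Their density is $\rho_L^\star$ to the left of $S_M$ and $\rho_R^\star$ to the right. Their fluxes are given by \eqref{eq:flux} with $P$ replaced by a common value $P^\star$, and the Rankine--Hugoniot relations hold across every jump. If $\B_\perp=\zero$ in an outer state, then $\B_\perp$ and $\vv_\perp$ do not change across the adjacent outer wave. If $b=0$, the three middle waves coincide. The numerical flux is the flux at $\zeta=0$.

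We use speeds of the type introduced for relaxation solvers in \cite{Bou,BKW}. At each of the two states choose $c_0\ge\C_s$, and let $c$ be the associated fast speed. For $\kappa\ge1$ put
\begin{equation}\label{eq:speeds}
\begin{aligned}
\xi_L&=c_L+\kappa X_L,& X_L&=(u_L-u_R)_++\frac{(P_R-P_L)_+}{\rho_Lc_L+\rho_Rc_R},\\
\xi_R&=c_R+\kappa X_R,& X_R&=(u_L-u_R)_++\frac{(P_L-P_R)_+}{\rho_Lc_L+\rho_Rc_R}.
\end{aligned}
\end{equation}
For an ideal gas $\C_s^2=(\gamma-1)p/(2\rho)$, so the physical sound speed is an allowed choice of $c_0$.

\begin{theorem}\label{thm:hlld}
With the speeds \eqref{eq:speeds}, the HLLD solver is well defined, its waves are ordered, and all its states satisfy $\rho>0$ and $\E\ge0$. If it is applied to $(\tU_q,\tV_q)$ and $\nu=|\bar u|$, then \eqref{eq:A} holds for every $A_q>(-S_L)_+$.

For an ideal gas with $c_0^2=\gamma p/\rho$ and $\kappa=(\gamma+1)/2$, all its states also satisfy
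\[
\E/\rho^\gamma\ge\min\{\E_L/\rho_L^\gamma,\ \E_R/\rho_R^\gamma\}.
\]
\end{theorem}

\begin{proof}
Let $\eta_L=S_M-S_L$ and $\eta_R=S_R-S_M$. By \eqref{eq:SM} and $\xi\ge c$,
\[
\xi_L-\eta_L=u_L-S_M=\frac{\rho_R\xi_R(u_L-u_R)+P_R-P_L}{\rho_L\xi_L+\rho_R\xi_R}\le X_L ,
\]
and likewise $\xi_R-\eta_R\le X_R$. We now work on either side and drop the subscript. We have $\eta\ge\xi-X\ge c$. Therefore
\[
\rho^\star=\rho\xi/\eta>0,\qquad \rho^\star\eta^2=\rho\xi\eta\ge\rho c^2\ge b^2 .
\]
This orders the waves. It also shows that $\rho\xi\eta>b^2$ when $\B_\perp\ne\zero$.

The next computation follows \cite{MK}. Let $\tau=1/\rho$, and let $j=\rho(u-S)\ne0$ be the mass flux through a wave of speed $S$. The jump relations are
\[
[u]=j[\tau],\quad [P]=-j[u],\quad j[\vv_\perp]=b[\B_\perp],\quad j[\tau\B_\perp]=b[\vv_\perp],\quad j[\tau E]+[uP]=b[\vv\cdot\B].
\]
The first four give
\[
j[\tfrac12u^2]+[uP]=j\{P\}[\tau],\qquad
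j[\tfrac12|\vv_\perp|^2]-b[\vv_\perp\cdot\B_\perp]=-j\{\B_\perp\}\cdot[\tau\B_\perp].
\]
We insert these into the fifth relation and use the identity $\{\B_\perp\}\cdot[\tau\B_\perp]-[\frac12\tau|\B_\perp|^2]=\frac12\B_\perp^-\cdot\B_\perp^+[\tau]$, where $\pm$ label the two sides of the wave. For $e=\E/\rho$ we obtain
\[
[e]=-\Big(\{P\}-\tfrac12b^2-\tfrac12\B_\perp^-\cdot\B_\perp^+\Big)[\tau].
\]
In particular $e$ does not change across the two Alfv\'en waves, where $[\tau]=0$. Across an outer wave, with $z=\tau^\star-\tau$, we have
\[
j^2=\rho^2\xi^2,\qquad P^\star=P-j^2z,\qquad (\rho\xi\eta-b^2)(\B_\perp^\star-\B_\perp)=-j^2z\,\B_\perp .
\]
Hence
\begin{equation}\label{eq:estar}
e^\star=e-pz+\tfrac12Hz^2,\qquad H=\rho^2\xi^2\Big(1-\frac{|\B_\perp|^2}{\rho\xi\eta-b^2}\Big),
\end{equation}
where the fraction is zero if $\B_\perp=\zero$. From $\xi\eta\ge c^2$ and \eqref{eq:fast},
\begin{equation}\label{eq:H}
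H\ge\rho^2c_0^2\,\xi^2/c^2\ge\rho^2\C_s^2=p^2/(2e).
\end{equation}
Thus $e^\star\ge(2e-pz)^2/(4e)\ge0$.

For $A>(-S_L)_+$, the jump relations give
\begin{equation}\label{eq:fan}
\U_L-\frac{\hF-\F_\n(\U_L)}A=\frac1A\int_{-A}^0\mathcal U(\zeta)\,\mathrm d\zeta .
\end{equation}
The integrand equals $\U_L\in G$ on an interval of positive length, and $\E$ is concave on $\{\rho>0\}$. So the average lies in $G$, and $a\le(-S_L)_+$. Moreover $S_L\le\min\{u_L,u_R\}\le\bar u$, so $\chi\le(-S_L)_+$. This proves \eqref{eq:A}.

For the last claim let $y=\min\{1,\eta/\xi\}\ge1-X/\xi$. Bernoulli's inequality gives $y^\kappa\ge1-\kappa X/\xi=c/\xi$, so $H\ge\rho^2c_0^2\,y^{-(\gamma+1)}$ by \eqref{eq:H}. The isentrope $e_s(\theta)=e\,(\tau/\theta)^{\gamma-1}$ satisfies
\[
e_s'(\tau)=-p,\qquad e_s''(\theta)=\rho^2c_0^2(\tau/\theta)^{\gamma+1}.
\]
Since $\tau^\star/\tau=\eta/\xi$, we have $e_s''\le H$ between $\tau$ and $\tau^\star$. Taylor's formula and \eqref{eq:estar} yield $e^\star\ge e_s(\tau^\star)$.
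\end{proof}

If $u_L=u_R$ and $P_L=P_R$, then $X_L=X_R=0$ and the outer waves have zero strength. The solver therefore still resolves isolated contact, tangential and rotational discontinuities exactly. Some correction of the usual speed estimates is needed; see Example~\ref{ex:hlld}.

\subsection{Positivity-preserving limiter}\label{sec:limiter}

Let $\widehat\U_q$ be the reconstructed traces. Condition \eqref{eq:DDF} can be imposed on them by the projection of \cite{DW}, or on a general cell by subtracting $\mean{\widehat\B\cdot\n}\,\n_q$ from $\widehat\B_q$. We then enforce \eqref{eq:R} by a Zhang--Shu scaling \cite{ZS}. Limiting so that one auxiliary interior state stays admissible is an established device \cite{PS,Ber,Waa,JR}. We assume that $\hF$ and $\nu$ are locally bounded.

\medskip\noindent\textbf{Step 1.}
For each cell choose a neighborhood $\mathcal N_K\subset G$ of its average. At each node choose $A_q$ so that \eqref{eq:A} holds whenever the two traces lie in the neighborhoods of their respective cells. Such a number exists if the neighborhoods are small, because $G$ is open. Choose $\dt$ so that \eqref{eq:CFL} holds in every cell.

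\medskip\noindent\textbf{Step 2.}
In each cell set $\U_q=\bU+\theta(\widehat\U_q-\bU)$. Here $\theta$ is the first number in the sequence $1,\frac12,\frac14,\dots$ for which all $\U_q$ lie in $\mathcal N_K$ and $\R\in G$.

\medskip
Step 1 uses only cell averages, and Step 2 requires no communication between cells. For the HLLD solver with $c_0$ depending continuously on the state, $S_L$ is continuous. Any $A_q$ larger than the value of $(-S_L)_+$ at the two cell averages is then possible.

\begin{proposition}\label{prop:limiter}
Assume that all cell averages lie in $G$.
\begin{enumerate}
\item[\rm(i)] Step 2 terminates and preserves \eqref{eq:DDF}, and the limited scheme is PP.
\item[\rm(ii)] Consider an ideal gas, and a periodic $C^2$ function $\U(\mathbf x)$ with $\rho>0$ and $\E\ge0$. On cells of diameter at most $h$, suppose that $\bU$ and $\widehat\U_q$ approximate its averages and point values to $O(h^2)$, and that $\widehat\U_q$ satisfies \eqref{eq:DDF}. Suppose also that $\sum_q\lambda_q$ and $(1-\Sigma)^{-1}$ are bounded independently of $h$. Then there is a constant $M$ such that, for small $h$, the choice $\theta=1$ gives $\U_q\in G$ and $\R\in G$ in every cell containing a point where $\E\ge Mh^2$.
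\end{enumerate}
\end{proposition}

For the HLLD solver in the setting of (ii), with $c_0^2=\gamma p/\rho$, one can take $\mathcal N_K$ to be the intersection of $G$ with a ball of small fixed radius. The limiter is then inactive on smooth data down to pressures of order $h^2$.

\subsection{Conservative variants}

By \eqref{eq:source}, the flux $\cF$ conserves only mass in general. We give two corrections of the form $\cF-\Z$, each with a parameter $\mu$ that is shared by the two cells at a node.

\medskip\noindent\textbf{Variant A.}
Let $\tB$ be the magnetic field of $\tU$, and let $\vv$ be its velocity. Put
\begin{equation}\label{eq:varA}
\Z=\frac\delta2\big(0,\tB,\zero,\vv\cdot\tB\big)^\top+\mu\,\delta\,\N,\qquad
2\mu=\max_{\tU,\tV}\ \frac{|\tB|}{\sqrt\rho}\,\frac{|\delta|}{\sqrt{\delta^2+8\E}},
\end{equation}
where the maximum is over the values at the two states. The number $2\mu$ vanishes with $\delta$ and never exceeds the larger Alfv\'en speed $|\tB|/\sqrt\rho$. The source that remains is of the type proposed by Janhunen \cite{Jan}.

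\medskip\noindent\textbf{Variant B.}
Let $\hat b_q$ be nodal values that change sign with the normal and satisfy $\sum_q\ell_q\hat b_q=0$ in every cell. With $\epsilon=\hat b-B_n$, where $B_n$ belongs to the inner trace, put
\begin{equation}\label{eq:varB}
\Z=\epsilon\,\sv+\mu(\V-\U),\qquad
2\mu=\frac{\max\{|\epsilon|,|\delta-\epsilon|\}}{\sqrt{\min\{\rho(\U),\rho(\V)\}}}.
\end{equation}

\begin{theorem}\label{thm:cons}
Let $\hF$ be any one-dimensional flux, and replace $\cF$ by $\cF-\Z$ in \eqref{eq:scheme}. Variant A conserves mass, momentum and total energy. Variant B conserves all eight variables. Theorem~\ref{thm:main} holds for Variant A, and for Variant B under \eqref{eq:DDF}, if \eqref{eq:A} is imposed on $A_q-2\mu_q$ in place of $A_q$.
\end{theorem}

The values $\hat b_q$ can be obtained, in the spirit of \cite{BB}, as the $\ell$-weighted orthogonal projection of the values $b_q$ onto the linear space defined by the constraints. This takes one scalar discrete Poisson solve. Suppose that the traces and the face quadrature are accurate to $O(h^k)$ for a smooth solenoidal field. Adding a constant of size $O(h^k)$ to the exact normal field on each face then gives an element of that space. Hence $\hat b-b$, and with it $\epsilon$, is $O(h^k)$ in the weighted root mean square. When the limiter is used, $\hat b$ is fixed beforehand and $2\mu$ is included in the bound of Step 1.

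\section{Analysis of the positivity-preserving property}\label{sec:analysis}

The analysis has two independent parts. At a face, the flux \eqref{eq:lift} inherits positivity from the one-dimensional solver. Inside a cell, the solver plays no role, and we use geometric quasilinearization (GQL) \cite{Wu,WS23}.

\subsection{Geometric quasilinearization}

For $\vv^*,\B^*\in\mathbb R^3$, let $\n^*=(\frac12|\vv^*|^2,-\vv^*,-\B^*,1)^\top$, $\w=\vv-\vv^*$ and $\db=\B-\B^*$. The affine function $\phi(\U)=\U\cdot\n^*+\frac12|\B^*|^2$ satisfies
\begin{equation}\label{eq:phi}
\phi(\U)=\E(\U)+\tfrac12\rho|\w|^2+\tfrac12|\db|^2\qquad\text{for }\rho>0 .
\end{equation}
This gives Wu's representation \cite{Wu}: $\U\in G$ if and only if $\rho>0$ and $\phi(\U)>0$ for all $\vv^*,\B^*$. Direct expansion shows that
\begin{align}
\mathbf S(\U)\cdot\n^*&=\w\cdot\db-\vv^*\cdot\B^*,\label{eq:Sn}\\
\F_\n(\U)\cdot\n^*&=v_n\phi+T-\tfrac12w_n|\db|^2+B_n\,\vv^*\cdot\B^*-\tfrac12v_n^*|\B^*|^2,\label{eq:Fn}
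\end{align}
where $T=w_n(p+\B_\perp\cdot\db_\perp)-B_n\,\w_\perp\cdot\db_\perp$.

The following lemma is a variant of the multi-state inequality of Wu and Shu \cite{WS19}.

\begin{lemma}\label{lem:cell}
For $\U\in G$ we have $|T|\le\C\phi$. If the states $\U_q\in G$ satisfy \eqref{eq:DDF}, then
\[
\mean{\F_\n(\U)\cdot\n^*}\le\mean{\alpha\,\phi(\U)}\qquad\text{for all }\vv^*,\B^*\in\mathbb R^3 .
\]
\end{lemma}

\begin{proof}
Write $T=\mathbf x\cdot\mathbf M\mathbf y$ with
\[
\mathbf x=\sqrt\rho\,(w_n,\w_\perp),\qquad \mathbf y=(\sqrt{2\E},\db_\perp),\qquad
\mathbf M=\begin{pmatrix}\C_s&\B_\perp^\top/\sqrt\rho\\ \zero&-B_n\mathbf I/\sqrt\rho\end{pmatrix}.
\]
The eigenvalues of $\mathbf M\mathbf M^\top$ are $B_n^2/\rho$ and the two roots $c^2$ of \eqref{eq:fast} with $c_0=\C_s$. So $\mathbf M$ has norm $\C$, and $|T|\le\frac12\C(|\mathbf x|^2+|\mathbf y|^2)\le\C\phi$.

The last two terms of \eqref{eq:Fn} have mean zero, by \eqref{eq:DDF} and $\mean\n=\zero$. It remains to bound the cubic term. Let $\db_0=\mean\db$. Then
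\[
|\db|^2=|\db_0|^2+(\B-\mean\B)\cdot(\db+\db_0),\qquad \mean{w_n}=\mean{\vv\cdot\n}.
\]
By \eqref{eq:phi}, $\sqrt\rho\,|\w||\db|\le\phi$ and $\sqrt\rho\,|\w||\db_0|\le\phi+\frac12|\db_0|^2$. Therefore
\begin{align*}
-\tfrac12\mean{w_n|\db|^2}
&\le-\tfrac12\mean{\vv\cdot\n}|\db_0|^2+\tfrac12\big\langle g\sqrt\rho\,|\w|\,(|\db|+|\db_0|)\big\rangle\\
&\le\mean{g\phi}+\Big(\tfrac12\mean g-\mean{\vv\cdot\n}\Big)\tfrac12|\db_0|^2 .
\end{align*}
Finally, $\frac12|\db_0|^2\le\mean{\frac12|\db|^2}\le\mean\phi$ by Jensen's inequality. Collecting terms gives \eqref{eq:alpha}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The key step is an exact comparison between the multidimensional and one-dimensional interface states.

\begin{lemma}\label{lem:lift}
Let $\U,\V\in G$, and let $A$ satisfy \eqref{eq:A}. Put $\vartheta=\chi/A$ and
\[
\W=\U-\frac{\cF(\U,\V;\n)-\F_\n(\U)}A,\qquad
\tW=\tU-\frac{\hF(\tU,\tV;\n)-\F_\n(\tU)}A .
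\]
Then
\begin{equation}\label{eq:gain}
\rho(\W)=\rho(\tW),\qquad \E(\W)=\E(\tW)+\tfrac12\vartheta(1-\vartheta)\delta^2\ge\E(\tW).
\end{equation}
In particular $\W\in G$.
\end{lemma}

\begin{proof}
We have $\tW\in G$ by \eqref{eq:a}. The normal field of $\tW$ is $b$, because neither $\hF$ nor $\F_\n$ has a component for $B_n$. Let $B_n=b-\delta/2$ be the normal field of $\U$. By \eqref{eq:lift},
\[
\W-\tW=\U-\tU+\vartheta\delta\N
=\Big(0,\ \zero,\ (B_n-b+\vartheta\delta)\n,\ \tfrac12(B_n^2-b^2)+\vartheta\delta b\Big)^\top .
\]
So $\W$ and $\tW$ have the same density, momentum and tangential field, and the normal field of $\W$ is $B_n+\vartheta\delta$. Hence
\begin{align*}
\E(\W)-\E(\tW)&=\tfrac12(B_n^2-b^2)+\vartheta\delta b-\tfrac12(B_n+\vartheta\delta)^2+\tfrac12b^2\\
&=\vartheta\delta(b-B_n)-\tfrac12\vartheta^2\delta^2=\tfrac12\vartheta(1-\vartheta)\delta^2 .
\end{align*}
By \eqref{eq:A}, either $\delta=0$ or $0\le\vartheta\le1$.
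\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\W_q\in G$ be the state of Lemma~\ref{lem:lift} at node $q$. Substituting $\cF=\F_{\n_q}(\U_q)+A_q(\U_q-\W_q)$ into \eqref{eq:scheme} gives
\begin{equation}\label{eq:convex}
\bU^{\dt}=(1-\Sigma)\R+\sum_q\lambda_qA_q\W_q .
\end{equation}
This is a convex combination of states in $G$.

(ii) By \eqref{eq:alpha}, $\mean\alpha\ge\mean{\vv\cdot\n}+(-\mean{\vv\cdot\n})_+\ge0$. Summing \eqref{eq:CFL2} over $q$ therefore gives $\Sigma<\sum_q\varpi_q\le1$. Let $k_q=\varpi_q-\lambda_q(A_q+\alpha_q)>0$. From \eqref{eq:CAD} and $\alpha_q\ge\vv_q\cdot\n_q$,
\[
(1-\Sigma)\rho(\R)\ge\varpi_0\rho(\boldsymbol\Pi)+\sum_qk_q\rho_q>0 .
\]
Since $\phi$ is affine and $\lambda_q$ is proportional to $\ell_q$, Lemma~\ref{lem:cell} gives
\begin{align*}
(1-\Sigma)\phi(\R)&=\varpi_0\phi(\boldsymbol\Pi)+\sum_q(\varpi_q-\lambda_qA_q)\phi(\U_q)-\sum_q\lambda_q\F_{\n_q}(\U_q)\cdot\n^*\\
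&\ge\varpi_0\phi(\boldsymbol\Pi)+\sum_qk_q\phi(\U_q)>0
\end{align*}
for all $\vv^*,\B^*$. Thus $\R\in G$.
\end{proof}

\begin{remark}[Minimum entropy principle]
For an ideal gas and $\sigma>0$, the set $G_\sigma=\{\U\in G:\E\ge\sigma\rho^\gamma\}$ is convex. Use the HLLD solver with the parameters in the last part of Theorem~\ref{thm:hlld}, and take $\nu=|\bar u|$ and $A_q>(-S_L)_+$. If $\U_q,\V_q\in G_\sigma$, then $\tW_q\in G_\sigma$ by \eqref{eq:fan}, and $\W_q\in G_\sigma$ by \eqref{eq:gain}. If in addition $\Sigma<1$ and $\R\in G_\sigma$, then \eqref{eq:convex} gives $\bU^{\dt}\in G_\sigma$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:cons}}

We first check conservation. In Variant A, the vectors $\Z$ of the two cells at a node add up to $\delta\sv-\delta(0,\zero,\{\vv\},0)^\top$. By \eqref{eq:source}, only the induction equation keeps a source. In Variant B, the neighboring cell has $\delta-\epsilon$ in place of $\epsilon$. The two vectors $\Z$ add up to $\delta\sv$, and no source is left.

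For positivity, let $\W_q\in G$ be the state of Lemma~\ref{lem:lift} with speed $A_q-2\mu_q$. The analogue of \eqref{eq:convex} is
\[
\bU^{\dt}=(1-\Sigma)\R+\sum_q\lambda_q(A_q-2\mu_q)\W_q+\sum_q\lambda_q(2\mu_q\U_q+\Z_q).
\]
In both variants the last sum has nonnegative density. Part (i) of Theorem~\ref{thm:main} thus follows once we show that
\begin{equation}\label{eq:goal}
\sum_q\lambda_q\big(2\mu_q\phi(\U_q)+\Z_q\cdot\n^*\big)\ge0\qquad\text{for all }\vv^*,\B^*.
\end{equation}
The proof of part (ii) does not involve the numerical flux and is unchanged.

In Variant A, $\Z=\zero$ if $\mu=0$. Otherwise, since $b-B_n^*=d_n+\delta/2$,
\begin{align*}
2\mu\phi(\U)+\Z\cdot\n^*
&\ge2\mu\E+\mu\rho|\w|^2+\frac\delta2\,\w\cdot\tB+\mu\Big(d_n^2+\delta d_n+\frac{\delta^2}2\Big)\\
&\ge2\mu\E-\frac{\delta^2|\tB|^2}{16\mu\rho}+\frac{\mu\delta^2}4 .
\end{align*}
The last expression is nonnegative by \eqref{eq:varA}.

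In Variant B, \eqref{eq:Sn} gives $\sv\cdot\n^*=\{\w\cdot\widetilde\db\}-\vv^*\cdot\B^*$, where $\widetilde\db=\tB-\B^*$. Averaging the two normal components does not increase the sum of their squares, so $\{|\widetilde\db|^2\}\le\{|\db|^2\}$. With $\rho_{\min}$ the smaller of the two densities, we obtain
\[
|\{\w\cdot\widetilde\db\}|\le\frac{\{\rho|\w|^2+|\db|^2\}}{2\sqrt{\rho_{\min}}}\le\frac{\phi(\U)+\phi(\V)}{2\sqrt{\rho_{\min}}} .
\]
By \eqref{eq:varB}, it follows that
\[
2\mu\phi(\U)+\Z\cdot\n^*=\mu\big(\phi(\U)+\phi(\V)\big)+\epsilon\,\sv\cdot\n^*\ge-\epsilon\,\vv^*\cdot\B^* .
\]
Now $\sum_q\lambda_q\epsilon_q=0$, by \eqref{eq:DDF} and the constraint on $\hat b$. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Proposition~\ref{prop:limiter}}

(i) Since $\sum_q\lambda_q\F_{\n_q}(\bU)=\zero$, we have
\begin{equation}\label{eq:Rdiff}
\R-\bU=-\frac1{1-\Sigma}\sum_q\lambda_q\Big(A_q(\U_q-\bU)+\F_{\n_q}(\U_q)-\F_{\n_q}(\bU)\Big).
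\end{equation}
As $\theta\to0$, both $\U_q$ and $\R$ tend to $\bU$, so Step 2 terminates. Condition \eqref{eq:DDF} is linear and holds for constant traces, so it is preserved. Theorem~\ref{thm:main}(i) then applies in every cell.

(ii) Fix $\mathbf x_0\in K$. Let $\vv^*$, $\B^*$ and $\E_0$ be the values of $\vv$, $\B$ and $\E$ at $\mathbf x_0$, and put $\varepsilon=h\sqrt{\E_0}+h^2$. The function $\E(\U(\mathbf x))$ is nonnegative with bounded Hessian, so its gradient at $\mathbf x_0$ is $O(\sqrt{\E_0})$. By \eqref{eq:phi}, $\phi(\U(\mathbf x))=\E_0+O(\varepsilon)$ on $K$. Since $\phi$ is affine, the same estimate holds for $\phi(\bU)$ and $\phi(\U_q)$.

By \eqref{eq:Rdiff}, the states $\U_q$ and $\R$ are within $O(h)$ of $\U(\mathbf x_0)$. At these states, therefore, $\rho>0$, $\w=O(h)$, $\db=O(h)$ and $\E=\phi+O(h^2)$. At each trace, $T=O(h|p|+h^2)=O(\varepsilon)$ and $v_n\phi=v_n^*\E_0+O(\varepsilon)$. Now \eqref{eq:Fn}, \eqref{eq:DDF} and $\mean\n=\zero$ give
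\[
\sum_q\lambda_q\F_{\n_q}(\U_q)\cdot\n^*=O(\varepsilon).
\]
Hence $\phi(\R)=\E_0+O(\varepsilon)$ by \eqref{eq:R}. We conclude that $\E(\U_q)$ and $\E(\R)$ equal $\E_0+O(h\sqrt{\E_0}+h^2)$. This is positive when $\E_0\ge Mh^2$ and $M$ is large.\qed

\section{Examples}

The examples in this section are analytical, and they mark the limits of the results above. The last three use an ideal gas.

\begin{example}[Sharpness of \eqref{eq:CFL} for every solver]\label{ex:cfl1}
Let $\hF$ be any one-dimensional flux, and let $\U,\V\in G$ have the same $B_1$ and satisfy $a=a(\U,\V;\ev_1)>0$. On a Cartesian mesh take the data $\U$ for $x<0$ and $\V$ for $x>0$, with constant traces. Consider a cell adjacent to the jump on the left. There $\delta=0$ at all nodes, and the positivity speed vanishes on every face except the right one. So the $A_q$ can be chosen to make $\Sigma$ arbitrarily close to $a\dt/\dx$, and $\R=\U\in G$ whenever $\Sigma\ne1$. But
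\[
\bU^{\dt}=\U-\frac{\dt}{\dx}\big(\hF(\U,\V;\ev_1)-\F_{\ev_1}(\U)\big)
\]
lies outside $G$ as soon as $a\dt/\dx>1$, by \eqref{eq:a}. The constant $1$ in \eqref{eq:CFL} therefore cannot be increased.
\end{example}

\begin{example}[Sharpness of \eqref{eq:CFL2}]\label{ex:cfl2}
In any cell, take weights $\varpi_q$ proportional to $\ell_q$. Let the traces have $\B=\zero$, a common density and internal energy, and $\vv_q=\sqrt{2e}\,\n_q$. Then $\alpha_q=\alpha:=\sqrt{2e}+\C_s$. All traces have the same total energy $E=2\rho e$, and the energy component of $\F_{\n_q}(\U_q)$ is $\alpha E$. Let $\V_q=\varepsilon\U_q$, let $\boldsymbol\Pi$ be $\varepsilon$ times one of the traces, and define $\bU$ by \eqref{eq:CAD}.

Use the HLL flux with speeds $-A$ and $S$, where $A,S>\alpha$. The states $\U_q+\F_{\n_q}(\U_q)/A$ and $\V_q-\F_{\n_q}(\V_q)/S$ lie in $G$, by \eqref{eq:Fn} with $\B^*=\zero$ and the bound $|T|\le\C\phi$. The HLL state is a convex combination of the two, so $a\le A$. As $S\to\infty$ and $\varepsilon\to0$, the flux tends to $\F_{\n_q}(\U_q)+A\U_q$. The updated total energy then tends to
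\[
E\sum_q\big(\varpi_q-\lambda_q(A+\alpha)\big),
\]
which is negative once $\lambda_q(A+\alpha)>\varpi_q$. Thus \eqref{eq:CFL2}, as a condition on a single cell, cannot be relaxed by any constant factor.
\end{example}

\begin{example}[No local scheme is PP and fully conservative]\label{ex:nogo}
This example extends an observation of \cite{Wu} from the LF scheme to all local schemes. Consider any conservative scheme on a Cartesian mesh that is periodic in $y$. Assume only that the flux through an edge equals the physical flux whenever the cell averages within $r$ cells of that edge coincide.

Take $\rho=1$, $\vv=\ev_2$ and $\E=\varepsilon^2$ everywhere, with $\B=\ev_2$ for $x<0$ and $\B=\ev_2+\varepsilon\ev_1$ for $x>0$. With constant traces these data satisfy \eqref{eq:DDF} and \eqref{eq:CAD}, and their wave speeds stay bounded as $\varepsilon\to0$. For $\vv^*=\B^*=\ev_2$ we have $\phi\le\frac32\varepsilon^2$ in every cell. By \eqref{eq:Bn}, the value of $\F_{\ev_1}\cdot\n^*$ on the right exceeds its value on the left by exactly $\varepsilon$.

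Sum the updated values of $\phi$ over the strip $|x|<r\dx$, and divide by the number of rows. The result is at most
\[
3r\varepsilon^2-\varepsilon\,\dt/\dx .
\]
For any fixed $\dt/\dx>0$ this is negative when $\varepsilon$ is small, so some cell average leaves $G$. A fully conservative PP scheme must therefore restrict the data further or use additional information, such as the values $\hat b_q$ of Variant B.
\end{example}

\begin{example}[HLLD with the usual speeds]\label{ex:hlld}
Let $b=0$ and $\vv=\zero$ on both sides, with $(\rho,|\B_\perp|)=(1,1)$ on the left and $(4,2)$ on the right. As $p\to0$, both fast speeds tend to $1$, and the usual estimates based on $u\pm c$ give $S_L=-1$ and $S_R=1$. Then $S_M=-3/10$. On the left, $z=-3/10$ and $H=-3/7$ in \eqref{eq:estar}, so $e_L^\star=-27/1400$. By continuity, this intermediate state has negative internal energy for all small $p>0$. The corrections $X_L$ and $X_R$ in \eqref{eq:speeds} prevent this.
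\end{example}

\section{Conclusions}

We have shown that a provably PP high-order method for multidimensional ideal MHD can be built from any one-dimensional Riemann solver, including HLLD. The Godunov--Powell source requires no additional viscosity, and the CFL condition is local, sharp and independent of the order. Momentum and energy can be conserved by a local correction. Full conservation is impossible for local schemes on general data, and is achieved with one global projection.

The study is theoretical and includes no computations. The limiter is proved to be inactive on smooth data only where $\E\ge Mh^2$. For the LF flux combined with the limiter of \cite{DW}, the bound \eqref{eq:DW} can still be better than \eqref{eq:CFL2}. We do not know whether the additional speed $2\mu$ in the conservative variants can be avoided.

\begin{thebibliography}{99}\small

\bibitem{Ber} C.~Berthon, \emph{Stability of the MUSCL schemes for the Euler equations}, Commun. Math. Sci., 3 (2005), pp.~133--157.

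\bibitem{Bou} F.~Bouchut, \emph{Nonlinear Stability of Finite Volume Methods for Hyperbolic Conservation Laws and Well-Balanced Schemes for Sources}, Birkh\"auser, Basel, 2004.

\bibitem{BKW} F.~Bouchut, C.~Klingenberg, and K.~Waagan, \emph{A multiwave approximate Riemann solver for ideal MHD based on relaxation II: numerical implementation with 3 and 5 waves}, Numer. Math., 115 (2010), pp.~647--679.

\bibitem{BB} J.~U. Brackbill and D.~C. Barnes, \emph{The effect of nonzero $\nabla\cdot\B$ on the numerical solution of the magnetohydrodynamic equations}, J. Comput. Phys., 35 (1980), pp.~426--430.

\bibitem{CWY} H.~Cao, K.~Wu, and C.~Yuan, \emph{Fully discrete multi-entropy stability of high-order schemes for compressible MHD: a weak-to-strong framework}, arXiv:2609.26791, 2026.

\bibitem{CLTX} A.~J. Christlieb, Y.~Liu, Q.~Tang, and Z.~Xu, \emph{Positivity-preserving finite difference weighted ENO schemes with constrained transport for ideal magnetohydrodynamic equations}, SIAM J. Sci. Comput., 37 (2015), pp.~A1825--A1845.

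\bibitem{CDW} S.~Cui, S.~Ding, and K.~Wu, \emph{On optimal cell average decomposition for high-order bound-preserving schemes of hyperbolic conservation laws}, SIAM J. Numer. Anal., 62 (2024), pp.~775--810.

\bibitem{Ded} A.~Dedner, F.~Kemm, D.~Kr\"oner, C.-D. Munz, T.~Schnitzer, and M.~Wesenberg, \emph{Hyperbolic divergence cleaning for the MHD equations}, J. Comput. Phys., 175 (2002), pp.~645--673.

\bibitem{DW} S.~Ding and K.~Wu, \emph{A new discretely divergence-free positivity-preserving high-order finite volume method for ideal MHD equations}, arXiv:2305.14820, 2023.

\bibitem{EH} C.~R. Evans and J.~F. Hawley, \emph{Simulation of magnetohydrodynamic flows: a constrained transport method}, Astrophys. J., 332 (1988), pp.~659--677.

\bibitem{FMMRW} F.~G. Fuchs, A.~D. McMurry, S.~Mishra, N.~H. Risebro, and K.~Waagan, \emph{Approximate Riemann solvers and robust high-order finite volume schemes for multi-dimensional ideal MHD equations}, Commun. Comput. Phys., 9 (2011), pp.~324--362.

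\bibitem{Jan} P.~Janhunen, \emph{A positive conservative method for magnetohydrodynamics based on HLL and Roe methods}, J. Comput. Phys., 160 (2000), pp.~649--661.

\bibitem{JR} E.~A. Johnson and J.~A. Rossmanith, \emph{Outflow positivity limiting for hyperbolic conservation laws. Part I: framework and recipe}, arXiv:1212.4695, 2012.

\bibitem{LPAW} M.~Liu, D.~Pang, R.~Abgrall, and K.~Wu, \emph{An active-flux-type scheme for ideal MHD with provable positivity and discrete divergence-free property}, arXiv:2510.19721, 2025.

\bibitem{LW} M.~Liu and K.~Wu, \emph{Structure-preserving oscillation-eliminating discontinuous Galerkin schemes for ideal MHD equations: locally divergence-free and positivity-preserving}, J. Comput. Phys., 527 (2025); arXiv:2404.16794.

\bibitem{MK} T.~Miyoshi and K.~Kusano, \emph{A multi-state HLL approximate Riemann solver for ideal magnetohydrodynamics}, J. Comput. Phys., 208 (2005), pp.~315--344.

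\bibitem{PS} B.~Perthame and C.-W. Shu, \emph{On positivity preserving finite volume schemes for Euler equations}, Numer. Math., 73 (1996), pp.~119--130.

\bibitem{Pow} K.~G. Powell, \emph{An approximate Riemann solver for magnetohydrodynamics (that works in more than one dimension)}, ICASE Report 94-24, 1994.

\bibitem{Waa} K.~Waagan, \emph{A positive MUSCL-Hancock scheme for ideal magnetohydrodynamics}, J. Comput. Phys., 228 (2009), pp.~8609--8626.

\bibitem{Wu} K.~Wu, \emph{Positivity-preserving analysis of numerical schemes for ideal magnetohydrodynamics}, SIAM J. Numer. Anal., 56 (2018), pp.~2124--2147.

\bibitem{WS18} K.~Wu and C.-W. Shu, \emph{A provably positive discontinuous Galerkin method for multidimensional ideal magnetohydrodynamics}, SIAM J. Sci. Comput., 40 (2018), pp.~B1302--B1329.

\bibitem{WS19} K.~Wu and C.-W. Shu, \emph{Provably positive high-order schemes for ideal magnetohydrodynamics: analysis on general meshes}, Numer. Math., 142 (2019), pp.~995--1047.

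\bibitem{WS23} K.~Wu and C.-W. Shu, \emph{Geometric quasilinearization framework for analysis and design of bound-preserving schemes}, SIAM Rev., 65 (2023), pp.~1031--1073.

\bibitem{YWS} Y.~Wu and C.-W. Shu, \emph{A positivity preserving and entropy stable nodal discontinuous Galerkin scheme for ideal MHD}, arXiv:2604.23885, 2026.

\bibitem{YCW} R.~Yan, H.~Cao, and K.~Wu, \emph{Provably positivity-preserving, globally divergence-free central DG methods for ideal MHD system}, arXiv:2508.08913, 2025.

\bibitem{ZS} X.~Zhang and C.-W. Shu, \emph{On positivity-preserving high order discontinuous Galerkin schemes for compressible Euler equations on rectangular meshes}, J. Comput. Phys., 229 (2010), pp.~8918--8934.

\end{thebibliography}
\end{document}
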